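\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}

\begin{document}

\title{Exact results on the bifurcations of fronts in an active Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An active Allen-Cahn (AC) equation couples a nonconserved order parameter to a polarisation field. Its bifurcation diagram of fronts is known from path continuation at particular parameter values. We determine the structure of this diagram analytically for all activities and diffusivities. Eliminating the polarisation gives a scalar nonlocal equation that obeys a comparison principle at every velocity. In consequence, all steady fronts between the two stable states are monotonic and lie on the graph of one analytic function that gives the driving strength in terms of the velocity. All parts of negative slope are unstable. We then prove that the resting front undergoes a drift bifurcation at some activity if and only if the rotational diffusivity satisfies $D_r<2/5$, and enclose the critical activity between explicit bounds. Finally, we show that at large activity the ratio of the velocity of self-propelled fronts to the activity reaches one for $D_r<1/4$ but not for $D_r>1/4$. In the first case we obtain the limiting difference of the two in closed form.
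\end{abstract}

\maketitle

\textbf{In an active medium, the interface between two equivalent states may propel itself, and several interfaces of different velocity may coexist. Numerical continuation reveals such behaviour, but it cannot tell whether all branches have been found or whether they persist at other parameter values. Here, we address these questions for a cubic Allen-Cahn (AC) equation coupled to a polarisation field. Although the model is nonvariational, its steadily moving fronts can be ordered by a maximum principle. This allows us to classify them and to derive sharp conditions for the onset of motion and for the velocity at large activity.}

\section{Introduction}

In a bistable system that relaxes towards equilibrium, the state of lower energy advances at the expense of the other one. For the cubic Allen-Cahn (AC) equation \cite{AlCa}, each driving strength $\mu$ in the bistable range selects exactly one such front \cite{FiMc}. Out of equilibrium this is no longer true. In FitzHugh-Nagumo systems, for instance, a resting front can give way to two counterpropagating ones \cite{RiTe,IMN,HaMe}. The analysis of this transition and of its unfoldings \cite{CHIR} mostly relies on a separation of scales or on the vicinity of the bifurcation point.

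Stegemerten, Gurevich and Thiele \cite{SGT} compare the bifurcation diagrams of fronts in four AC-type models. The richest behaviour occurs when the cubic AC equation is coupled to a polarisation field as in the active phase-field-crystal model \cite{MeLo,OGT}. Using path continuation, they find a drift pitchfork bifurcation at a small value of the activity $\alpha_0$, moving fronts with velocity $v=\alpha_0$ at large activity, and an end of the branch of resting fronts at $\alpha_0\approx36.3$. In dependence of $\mu$ they obtain several coexisting branches with an additional saddle-node bifurcation, as well as oscillating fronts. They also give an integral criterion for the onset of drift, adapted from Ref.~\onlinecite{OGT}. The criterion involves the unknown front profile, so that it does not say whether drift ever sets in. To our knowledge, these results have remained the most complete ones for the model.

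The closest rigorous work concerns the hyperbolic system that results if both diffusion terms are dropped. Lattanzio \emph{et al.} \cite{LMPS} prove that it has a unique, stable front if the polarisation relaxes faster than the reaction acts. Their condition excludes self-propulsion. For the monostable hyperbolic problem, Bouin \emph{et al.} \cite{BCN} find a transition to fronts that move at the characteristic speed.

Here, we treat the full model without restricting its parameters. The key observation is that eliminating the polarisation produces a convolution kernel that is positive at every velocity. This makes the methods for nonlocal bistable equations \cite{ErMc,BFRW,Chen} available, in particular the sliding method \cite{BeNi}. We also borrow from the theory of delay equations the idea of freezing the velocity in the kernel and recovering it from a fixed point condition \cite{MaWu}. The positivity of the kernel in the present model, the resulting classification, and the thresholds and velocities derived below appear to be new.

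The paper is organised in the following way. Section~\ref{sec:model} presents the model and its reduction to a scalar equation. In section~\ref{sec:diagram} we classify the fronts and identify unstable branches. Sections~\ref{sec:onset} and \ref{sec:large} treat the onset of motion and the limit of large activity, respectively. Section~\ref{sec:conc} summarises the results and lists what remains open. Three appendices contain the longer proofs.

\section{The active Allen-Cahn equation}\label{sec:model}

\subsection{Model}

The model of Ref.~\onlinecite{SGT} for the order parameter $\phi$ and the polarisation $P$ is
\begin{equation}\label{eq:model}
\begin{aligned}
\partial_t\phi&=\partial_{\tilde x}^2\phi+g(\phi)+\mu-\alpha_0\partial_{\tilde x}P,\\
\partial_tP&=D_T\partial_{\tilde x}^2P-D_rP-\alpha_0\partial_{\tilde x}\phi,
\end{aligned}
\end{equation}
with $g(\phi)=\phi-\phi^3$. The translational and rotational diffusivities $D_T$ and $D_r$ are arbitrary positive numbers, and $\alpha_0\ge0$. We assume $|\mu|<\mu_c=2/(3\sqrt3)$. Then $g+\mu$ has three zeros
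\[
\phi^-<-1/\sqrt3<\phi^0<1/\sqrt3<\phi^+ .
\]
In the co-moving frame $x=\tilde x-vt$, steady profiles satisfy
\begin{align}
\phi''+v\phi'+g(\phi)+\mu&=\alpha_0P',\label{eq:tw1}\\
D_TP''+vP'-D_rP&=\alpha_0\phi'.\label{eq:tw2}
\end{align}
By a \emph{front} we mean a bounded solution on the whole line with
\begin{equation}\label{eq:bc}
\phi(-\infty)=\phi^+,\qquad\phi(+\infty)=\phi^-.
\end{equation}
We identify translates and do not assume monotonicity. By the usual interpolation estimates, all derivatives of a front are bounded and vanish at infinity. Fronts of opposite orientation follow from $(x,v,P)\to(-x,-v,-P)$. A front that moves at $\mu=0$ is called self-propelled.

\subsection{Reduction to a scalar equation}

The Green's function of $D_r-v\partial_x-D_T\partial_x^2$ is
\begin{equation}
G(x)=\frac1\Delta\begin{cases}e^{-k_+x},&x>0,\\ e^{k_-x},&x<0,\end{cases}
\end{equation}
where $\Delta=\sqrt{v^2+4D_TD_r}$ and $k_\pm=(\Delta\pm v)/(2D_T)>0$. The only bounded solution of Eq.~\eqref{eq:tw2} is therefore
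\begin{equation}\label{eq:P}
P=-\alpha_0\,G*\phi',
\end{equation}
and Eq.~\eqref{eq:tw1} acquires the term $\alpha_0^2\,G''*\phi$. As $G$ is an exponential on each half line,
\begin{equation}
G''=J-\frac{\delta}{D_T},\qquad J=k_\pm^2G\ \text{ for }\ x\gtrless0 .
\end{equation}
Hence $J$ is \emph{positive for every $v$}, and $\int J\,dx=1/D_T$.

We now keep $v$ in the kernel but replace it by an independent number $c$ in the advection term. This gives the auxiliary problem
\begin{equation}\label{eq:aux}
\begin{gathered}
\mathcal L\phi+g(\phi)+\mu=0,\\
\mathcal L\phi=\phi''+c\phi'+\alpha_0^2\left(J*\phi-\phi/D_T\right).
\end{gathered}
\end{equation}
The fronts are exactly the solutions of Eqs.~\eqref{eq:aux} and \eqref{eq:bc} with $c=v$. Because $\mathcal L\phi=(\phi'+c\phi+\alpha_0^2G*\phi')'$, any solution of Eq.~\eqref{eq:aux} with limits $\phi_L$ and $\phi_R$ on the left and right obeys
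\begin{equation}\label{eq:mass}
c\,(\phi_L-\phi_R)=\int_{-\infty}^\infty\left[g(\phi)+\mu\right]dx .
\end{equation}
The auxiliary problem behaves like a passive one.

\medskip\noindent\textbf{Lemma 1.} \emph{For all $v\in\mathbb R$, $|\mu|<\mu_c$ and $\alpha_0\ge0$, Eqs.~\eqref{eq:aux} and \eqref{eq:bc} are solvable for exactly one value $c=C(v,\mu,\alpha_0)$. The profile is unique up to translation and has $\phi'<0$. Both $C$ and the profile with $\phi(0)=0$ depend analytically on $(v,\mu,\alpha_0)$. Moreover, $\partial_\mu C>0$, $C(-v,-\mu,\alpha_0)=-C(v,\mu,\alpha_0)$, and for all $0<\kappa<k_+$}
\begin{equation}\label{eq:cbound}
C<\kappa+\frac1\kappa+\frac{\alpha_0^2\kappa}{D_r+v\kappa-D_T\kappa^2}.
\end{equation}

For smooth kernels, existence and uniqueness are due to Chen \cite{Chen}. As our kernel jumps at $x=0$ for $v\ne0$ and we need the dependence on parameters, Appendix~\ref{app:aux} gives a full proof.

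\section{Bifurcations of fronts}

\subsection{Bifurcation diagram}\label{sec:diagram}

Bifurcation diagrams usually show $v$ as a multivalued function of $\mu$. Our first result states that the inverse relation is always single-valued.

\medskip\noindent\textbf{Result 1.} \emph{For any $\alpha_0,D_T,D_r>0$ there are an open, symmetric set $\mathcal V\ni0$ and an odd analytic function $M$ on $\mathcal V$ with the following properties.}

(a) \emph{A front of velocity $v$ exists if and only if $v\in\mathcal V$ and $\mu=M(v)$. It is unique and has $\phi'<0$ and $P>0$.}

(b) \emph{All fronts have $|v|<\alpha_0+\max(2,D_T)$. At each $\mu$ their number is finite, and it is odd if counted with multiplicity.}

(c) \emph{At every boundary point of $\mathcal V$, $M(v)\to\mu_c\,\mathrm{sgn}\,v$.}

(d) \emph{If $M'(v)<0$, the front has a real positive eigenvalue.}

\medskip
To show this, we note that the fronts are the solutions of the scalar equation $C(v,\mu,\alpha_0)=v$. Since $\partial_\mu C>0$, it has at most one solution $\mu=M(v)$ for each $v$. By the implicit function theorem, $\mathcal V$ is open and $M$ is analytic. The symmetry of $C$ implies that $0\in\mathcal V$ and that $M$ is odd. Together with Eq.~\eqref{eq:P} this gives (a).

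For $v\ge\alpha_0+\max(2,D_T)$ we can take $\kappa=1$ in Eq.~\eqref{eq:cbound} and find $C<2+\alpha_0\le v$. By symmetry, $C>v$ for the corresponding negative velocities. Thus $C-v$ is an analytic function of $v$ on the whole line that has opposite signs on the two sides of a bounded interval. This gives (b).

Next, let $v_n\in\mathcal V$ tend to a boundary point $v_b$. The values $M(v_n)$ cannot accumulate in $(-\mu_c,\mu_c)$, as otherwise $v_b\in\mathcal V$ by continuity of $C$. Suppose that a subsequence tends to $\mu_c$. The profiles with $\phi(0)=0$ then have a local limit that decreases from $2/\sqrt3$ to $-1/\sqrt3$. On this profile $g+\mu_c\ge0$, and Eq.~\eqref{eq:mass} yields $v_b>0$. In the same way, the limit $-\mu_c$ requires $v_b<0$. This gives (c). Part (d) is proved in Appendix~\ref{app:eig}.

In consequence, the diagram has neither closed loops nor crossings of fronts of the same orientation. Its folds are the extrema of $M$. The interval of $\mathcal V$ that contains $v=0$ carries a main branch that runs from $\mu=-\mu_c$ through the resting front to $\mu=\mu_c$. The various steady branches between $\phi^+$ and $\phi^-$ in Ref.~\onlinecite{SGT} thus approximate pieces of the graph of $M$ and of its mirror image.

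Result 1 also shows that a unique resting front exists at $\mu=0$ for \emph{all} activities. The end of its branch at $\alpha_0\approx36.3$ reported in Ref.~\onlinecite{SGT} is therefore not a property of the infinite system. Such an end point is expected on a domain of length $L$. There, the state $\phi=0$ has a neutral mode of wavenumber $k=\pi/L$ when $k^2+\alpha_0^2k^2/(D_r+D_Tk^2)=1$, i.e., at $\alpha_0\approx\sqrt{D_r}\,L/\pi$.

\subsection{Onset of motion}\label{sec:onset}

\subsubsection{Threshold}

We multiply Eq.~\eqref{eq:tw1} by $\phi'$ and Eq.~\eqref{eq:tw2} by $P'$, integrate and subtract. With $\|\cdot\|$ the $L_2$-norm, this gives
\begin{equation}
v\left(\|\phi'\|^2-\|P'\|^2\right)=\int_{\phi^-}^{\phi^+}\left[g(\phi)+\mu\right]d\phi .
\end{equation}
The right-hand side is $2\mu+O(\mu^3)$. The norms are continuous along the branch, because $\phi'$ varies continuously in the maximum norm and is bounded in $L_1$. Therefore
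\begin{equation}\label{eq:slope}
M'(0)=\tfrac12\|\phi'\|^2\,(1-Q),\qquad Q=\frac{\|P'\|^2}{\|\phi'\|^2},
\end{equation}
where the norms refer to the resting front. The condition $Q=1$ is the drift criterion of Ref.~\onlinecite{SGT}. Although the profile is not known, $Q$ can be enclosed in terms of the parameters alone.

\medskip\noindent\textbf{Result 2.} \emph{For any $\alpha_0,D_T,D_r>0$,}
\begin{equation}\label{eq:Qbounds}
1-\frac{10D_T}{\alpha_0^2+D_r}\ \le\ \frac{5D_r(\alpha_0^2+D_r)}{2\alpha_0^2}\,Q\ <\ 1 .
\end{equation}
\emph{Self-propelled fronts bifurcate from the resting front at some activity if and only if $D_r<2/5$. In this case, every critical activity $\alpha_c$ satisfies}
\begin{equation}\label{eq:alphac}
\frac{5D_r^2}{2-5D_r}<\alpha_c^2<\frac{5D_r^2+20D_T}{2-5D_r}.
\end{equation}
\emph{For all $\alpha_0^2$ above this interval, the resting front is unstable and a pair of self-propelled fronts exists.}

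\medskip
Note that the threshold $2/5$ does not depend on $D_T$. The bounds \eqref{eq:Qbounds} become exact both for $D_T\to0$ and for $\alpha_0\to\infty$.

We first deduce the remaining statements from Eq.~\eqref{eq:Qbounds}. The upper bound gives $Q<1$ whenever $(2-5D_r)\alpha_0^2\le5D_r^2$, which for $D_r\ge2/5$ is always the case. The lower bound gives $Q>1$ whenever $(2-5D_r)\alpha_0^2\ge5D_r^2+20D_T$. The function $M(v)/v$ is analytic in $(v,\alpha_0)$ near the line $v=0$, where it is given by Eq.~\eqref{eq:slope}. Its zeros with $v\ne0$ are the self-propelled fronts. They can therefore branch off only where $Q=1$, and by the intermediate value theorem they do so wherever $Q-1$ changes sign. Finally, if $Q>1$, the resting front is unstable by Result 1(d). Furthermore, $M$ is then negative at small $v>0$ and tends to $\mu_c$ at the end of the main branch, so that it has a zero in between.

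It remains to derive Eq.~\eqref{eq:Qbounds}. We do so in three steps.

\subsubsection{An identity for the resting front}

Let $v=\mu=0$ and $\phi(0)=0$. By uniqueness, $\phi$ is odd. We introduce $\gamma=\alpha_0^2/D_r$, $\ell^2=D_T/D_r$ and
\[
u=D_r\,G*\phi,\qquad w=\phi+\gamma u .
\]
Then $u$ is odd, $u'<0$, $P=-\alpha_0u'/D_r$, and
\begin{equation}\label{eq:rest}
w''+g(\phi)=0,\qquad u-\ell^2u''=\phi .
\end{equation}
As $\phi'$ is bounded and integrable, the differentiated Eq.~\eqref{eq:aux} shows that $\phi'$, $\phi''$ and $\phi'''$ are square integrable. All integrals below thus converge.

Multiplying the first of Eqs.~\eqref{eq:rest} by $\phi'=u'-\ell^2u'''$ gives the first integral
\[
\phi'^2+\gamma\left(u'^2-\ell^2u''^2\right)=\tfrac12(1-\phi^2)^2 .
\]
With $N=u''^2-u'u'''$ it takes the form
\begin{equation}
w'\phi'=\tfrac12(1-\phi^2)^2+\gamma\ell^2N .
\end{equation}
An integration by parts yields $\|w''\|^2=\int(1-3\phi^2)\,w'\phi'\,dx$. We insert the first integral into the term with $3\phi^2$ and use $\phi^2(1-\phi^2)^2=w''^2$. The result is
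\begin{equation}\label{eq:ident}
\tfrac52\|w''\|^2=\int w'\phi'\,dx-3\gamma\ell^2\int\phi^2N\,dx .
\end{equation}

\subsubsection{Log-concavity of the polarisation}

Next we show that $N\ge0$, i.e., that $\ln P$ is concave. Define $\theta=\phi'/u'>0$ and
\[
Z=u'\phi''-u''\phi'=u'^2\theta' .
\]
Equations~\eqref{eq:rest} give $\ell^2u'''=(1-\theta)u'$ and $\phi'''=-\gamma u'''-g'(\phi)\phi'$. From these one finds $\ell^2N'=Z$ and
\begin{equation}\label{eq:Z}
Z'=u'^2\theta\left[\frac{(\theta-1)(\theta+\gamma)}{\ell^2\theta}+3\phi^2-1\right].
\end{equation}
The fraction increases with $\theta$, and $\phi^2$ increases with $x$ for $x>0$. Also, $Z(0)=0$ by symmetry.

Suppose that $Z>0$ on a maximal interval $(x_0,x_1)$ with $x_0\ge0$. Then $Z(x_0)=0$ and $Z'(x_0)\ge0$, so the bracket in Eq.~\eqref{eq:Z} is nonnegative at $x_0$. On the interval, $\theta$ increases, and therefore the bracket is positive. Hence $Z$ keeps growing and $x_1=\infty$. This contradicts $Z(\infty)=0$.

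Thus $N'\le0$ for $x>0$. As $N$ is even and vanishes at infinity, $N\ge0$.

\subsubsection{The two bounds}

We denote by $\langle\cdot\rangle$ the average over wavenumbers $k$ with normalised weight $|\widehat{\phi'}(k)|^2$, and set
\[
K=\frac1{1+\ell^2k^2},\qquad R=\gamma\langle k^2K^2\rangle=D_rQ .
\]
Dividing Eq.~\eqref{eq:ident} by $\|\phi'\|^2$ gives
\begin{equation}\label{eq:identF}
\tfrac52\langle k^2(1+\gamma K)^2\rangle=\langle1+\gamma K\rangle-S,
\end{equation}
where $S=3\gamma\ell^2\|\phi'\|^{-2}\int\phi^2N\,dx$. Since $N\ge0$, $\phi^2<1$ and $\int N\,dx=2\|u''\|^2$, we have $0\le S\le6\ell^2R$.

For $k\neq0$ one has $(1+\gamma)K<1+\gamma K<1+\gamma$. Equation~\eqref{eq:identF} therefore implies
\begin{equation}\label{eq:Rup}
R<\frac25\,\frac{\gamma}{1+\gamma},
\end{equation}
which is the upper bound in Eq.~\eqref{eq:Qbounds}.

For the lower bound, let $m=k^2(1+\gamma K)$. The relation $w'''=-g'(\phi)\phi'$ shows that $\langle m\rangle$ and $\langle m^2\rangle$ are the averages of $g'$ and $g'^2$ with weight $\phi'^2$. On the front $-2\le g'\le1$, and so $g'^2\le2-g'$. Hence $0\le\langle m\rangle\le1$ and $\langle m^2\rangle\le2$. Using $1-K=\ell^2k^2K$ and $K\le(1+\gamma K)/(1+\gamma)$, we obtain
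\[
\langle1+\gamma K\rangle=1+\gamma-\gamma\ell^2\langle k^2K\rangle\ge1+\gamma-\frac{\gamma\ell^2}{1+\gamma}.
\]
Similarly,
\[
(1+\gamma K)^2-(1+\gamma)^2K^2\le2(1-K)(1+\gamma K)
\]
leads to
\[
\langle k^2(1+\gamma K)^2\rangle\le\frac{(1+\gamma)^2}{\gamma}R+\frac{2\ell^2\langle m^2\rangle}{1+\gamma}.
\]
We insert both estimates into Eq.~\eqref{eq:identF} and bound $S$ by means of Eq.~\eqref{eq:Rup}. This gives
\begin{align*}
\frac52\frac{(1+\gamma)^2}{\gamma}R&\ge1+\gamma-\ell^2\,\frac{10+17\gamma/5}{1+\gamma}\\
&\ge1+\gamma-10\ell^2,
\end{align*}
which is the lower bound in Eq.~\eqref{eq:Qbounds}.

\subsection{Large activity}\label{sec:large}

Finally, we consider $\alpha_0\to\infty$ at fixed $\mu$, $D_T$ and $D_r$. By Result 1(b) there is a largest front velocity $v_{\max}$. Its behaviour is governed by the cubic
\begin{align}
H(\phi)&=g(\phi)+\mu-D_r(\phi-\phi^-)\notag\\
&=-(\phi-\phi^-)(\phi-\phi_l)(\phi-\phi_h),
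\end{align}
where $\phi_{l}=(-\phi^--\sigma)/2$, $\phi_{h}=(-\phi^-+\sigma)/2$ and
\begin{equation}
\sigma^2=4(1-D_r)-3(\phi^-)^2 .
\end{equation}
One has $\sigma^2>0$ if and only if $D_r<3/4$ and
\begin{equation}\label{eq:mustar}
\mu>\mu_*=-\mu_c\,(1-4D_r)\sqrt{1-D_r}.
\end{equation}
We then take $\sigma>0$. In this case $\phi^0<\phi_l<\phi_h<\phi^+$, because $\phi_l$ and $\phi_h$ lie above $\phi^-$ and $g+\mu$ is positive at both.

\medskip\noindent\textbf{Result 3.} \emph{If $\sigma^2>0$, then $v_{\max}=\alpha_0+s_*+o(1)$ with}
\begin{equation}\label{eq:sstar}
s_*=\frac34\sqrt{\frac{1+D_T}{2}}\left(\phi^-+\sigma\right).
\end{equation}
\emph{If $\sigma^2<0$, then $\limsup v_{\max}/\alpha_0<1$.}

\medskip
For the derivation we introduce the one-sided averages
\[
E_\pm\phi(x)=\int_0^\infty k_\pm e^{-k_\pm y}\phi(x\mp y)\,dy .
\]
They satisfy $J*\phi=(k_+E_+\phi+k_-E_-\phi)/\Delta$ and $E_+\phi-\phi=-\phi'/k_++E_+\phi''/k_+^2$. With $b=c-\alpha_0^2/\Delta$, Eq.~\eqref{eq:aux} is therefore identical to
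\begin{multline}\label{eq:split}
\phi''+\frac{\alpha_0^2}{\Delta k_+}E_+\phi''+b\phi'\\
+\frac{\alpha_0^2k_-}{\Delta}\left(E_-\phi-\phi\right)+g(\phi)+\mu=0 .
\end{multline}
If $v/\alpha_0\to1$, then $\Delta=v+O(1/\alpha_0)$, $k_+\sim\alpha_0/D_T$ and $k_-\sim D_r/\alpha_0$. The two prefactors tend to $D_T$ and $D_r$, respectively. The average $E_+$ becomes local, while $E_-$ samples the profile far ahead. This suggests that the leading part of the front obeys the passive equation
\begin{equation}\label{eq:layer}
(1+D_T)\Phi''+b\Phi'+H(\Phi)=0 .
\end{equation}
For $\sigma^2>0$, it has a monotonic solution from $\phi_h$ to $\phi^-$ for exactly one $b$ \cite{FiMc}. Inserting $\Phi'=(\Phi-\phi^-)(\Phi-\phi_h)/\sqrt{2(1+D_T)}$ shows that this value is $b=2s_*$. Appendix~\ref{app:large} makes the argument rigorous in the following form.

\medskip\noindent\textbf{Lemma 2.} \emph{Take any sequence with $\alpha_0\to\infty$ and $v/\alpha_0\to1$, and let $c=C(v,\mu,\alpha_0)$. If $\sigma^2>0$, then $b\to2s_*$. If $\sigma^2<0$, then $b=o(\alpha_0)$ is impossible.}

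\medskip
For $\sigma^2>0$ and fixed $s$, the lemma gives
\begin{equation}\label{eq:Cv}
C(\alpha_0+s,\mu,\alpha_0)-(\alpha_0+s)\to2(s_*-s).
\end{equation}
The change of sign at $s_*$ implies that a front with $v=\alpha_0+s_*+o(1)$ exists. With Result 1(b), $v_{\max}/\alpha_0\to1$ follows. Now, any sequence of fronts with $v/\alpha_0\to1$ has
\[
b=(v-\alpha_0)\frac{v+\alpha_0}{v}+O(1/\alpha_0)=o(\alpha_0).
\]
By Lemma 2, such a sequence satisfies $v-\alpha_0\to s_*$ if $\sigma^2>0$, and it does not exist if $\sigma^2<0$. Together with Result 1(b), this proves Result 3.

At $\mu=0$ we have $\sigma^2=1-4D_r$. For $D_r<1/4$, the fastest self-propelled front thus moves with
\begin{equation}\label{eq:vself}
v=\alpha_0-\frac34\sqrt{\frac{1+D_T}{2}}\left(1-\sqrt{1-4D_r}\right)+o(1).
\end{equation}
This establishes the relation $v\approx\alpha_0$ observed in Ref.~\onlinecite{SGT} and adds the next order. It also shows that the relation is not general. For $1/4<D_r<2/5$, self-propelled fronts exist at all large activities by Result 2, but $v/\alpha_0$ stays bounded away from one.

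We also obtain information on the additional saddle-node bifurcation of Ref.~\onlinecite{SGT}. Let $D_r<1/4$, so that $\mu_*<0$, and fix $|\mu|<|\mu_*|$. At large activity, Eq.~\eqref{eq:Cv} and its mirror image give three sign changes of $C-v$, i.e., at least three fronts coexist. In particular, $M$ takes values down to $\mu_*+o(1)$ at positive velocities. By Result 1(c) it then has a negative minimum there. Hence, a fold exists at $|\mu|\ge|\mu_*|-o(1)$. Geometrically, $\mu_*$ is the driving at which the line of slope $D_r$ through $(\phi^-,0)$ touches the graph of $g+\mu$.

\section{Conclusion}\label{sec:conc}

We have analysed the steady fronts between the two stable states of the active AC equation \eqref{eq:model} for arbitrary activity and diffusivities. First, we have reduced the problem to a scalar equation with a positive kernel. This has shown that the velocity determines both the driving and the profile, so that the entire diagram is the graph of an analytic function $\mu=M(v)$. Its parts of negative slope are unstable, and the resting front persists at all activities.

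Second, we have turned the implicit drift criterion of Ref.~\onlinecite{SGT} into explicit conditions. A drift bifurcation occurs precisely if $D_r<2/5$, at an activity within the bounds \eqref{eq:alphac}. Third, we have found another threshold at $D_r=1/4$. Below it, the fastest self-propelled front follows Eq.~\eqref{eq:vself}. Above it, all fronts at $\mu=0$ remain slower than $\alpha_0$ by a finite factor.

Several questions are left open. We have not shown that $\mathcal V$ is a single interval, i.e., further arcs of the graph that begin and end at the same value $\pm\mu_c$ are not excluded. Neither have we shown that the drift bifurcation is unique or supercritical, or that $D_r\ge2/5$ also rules out self-propelled fronts that are disconnected from the resting one. The borderline case $\sigma=0$ and the fronts that invade $\phi^0$ have not been treated. Finally, the positivity of the kernel only helps with real eigenvalues. The Hopf bifurcation and the oscillating fronts of Ref.~\onlinecite{SGT} therefore require other methods.

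\appendix

\section{The auxiliary problem}\label{app:aux}

Here we prove Lemma 1. We use two consequences of $J>0$ and $\int J\,dx=1/D_T$.

(M1) At a global minimum of a function $y$, one has $\mathcal Ly\ge0$.

(M2) If $y\ge0$ and $\mathcal Ly+ay\le0$ with bounded $a$, and if $y$ has a zero, then $y\equiv0$.

For $\alpha_0>0$, (M2) holds because $J*y\le0$ at the zero. For $\alpha_0=0$ it is the classical strong maximum principle.

\subsection{Monotonicity and uniqueness}

Let $\phi_1$ and $\phi_2$ be solutions for the same $(v,\mu,\alpha_0)$ with $c_1\le c_2$. Assume that $c_1=c_2$ or $\phi_1'\le0$. With $\mathcal L$ taken at $c_2$, the difference $y_\tau=\phi_1(\cdot-\tau)-\phi_2$ obeys
\[
\mathcal Ly_\tau+g(\phi_1(\cdot-\tau))-g(\phi_2)\le0
\]
and vanishes at infinity. At a negative minimum $x$, (M1) gives $g(\phi_1(x-\tau))\le g(\phi_2(x))$, although $\phi_1(x-\tau)<\phi_2(x)$. Since $g$ strictly decreases on both half lines $|\phi|\ge1/\sqrt3$, this requires $\phi_1(x-\tau)<1/\sqrt3$ and $\phi_2(x)>-1/\sqrt3$. Thus
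\begin{equation}\label{eq:window}
\tau-x_*\le x\le x_*,
\end{equation}
where $x_*$ does not depend on $\tau$. In particular, $y_\tau\ge0$ for $\tau>2x_*$.

Let $\tau_*$ be the smallest number such that $y_\tau\ge0$ for all $\tau\ge\tau_*$. It is finite, as $y_\tau\to\phi^--\phi_2$ pointwise for $\tau\to-\infty$. There are $\tau_n\uparrow\tau_*$ for which $y_{\tau_n}$ has a negative minimum. By Eq.~\eqref{eq:window} the positions of these minima accumulate at a zero of $y_{\tau_*}$. Then (M2) gives $y_{\tau_*}\equiv0$.

For $\phi_1=\phi_2$ this forces $\tau_*=0$, so that every solution is nonincreasing. Applying (M2) to $p=-\phi'$, which solves $\mathcal Lp+g'(\phi)p=0$, gives $p>0$. The argument now applies to any two solutions. They are translates of each other, and so $c_1=c_2$. The symmetry of $C$ follows from $\phi(x)\to-\phi(-x)$, since $v\to-v$ reflects $J$.

\subsection{Bound on $c$}

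For $0<\kappa<k_+$ one has $\mathcal Le^{-\kappa x}=\Lambda(\kappa)e^{-\kappa x}$ with
\[
\Lambda(\kappa)=\kappa^2-c\kappa+\frac{\alpha_0^2\kappa^2}{D_r+v\kappa-D_T\kappa^2}.
\]
Suppose that Eq.~\eqref{eq:cbound} fails, i.e., $\Lambda(\kappa)\le-1$. Choose $\kappa_1\in(\kappa,k_+)$ with $\Lambda(\kappa_1)<0$, and set $y=\phi-\phi^-$. For large $B$, the function $\zeta=Be^{-\kappa_1x}-y$ is nonnegative wherever $\phi\ge\phi^0$. Elsewhere, $\mathcal L\zeta<g(\phi)+\mu<0$. As $\zeta(\infty)=0$, (M1) shows that $\zeta\ge0$ everywhere.

Therefore $ye^{\kappa x}$ vanishes at $\pm\infty$ and attains a maximum $B_*$. At that point, $B_*e^{-\kappa x}-y$ has its minimum value zero, and (M1) gives $0\le-y+g(\phi)+\mu$. This is impossible, because $g'(\phi)<1$ for $\phi\ne0$ implies $g(\phi)+\mu<y$.

\subsection{Linearisation}

Let $Y$ be the space of continuous functions with limits at $\pm\infty$, equipped with the maximum norm. Let $X$ consist of the functions with $y,y',y''\in Y$. Consider $\mathcal A=\mathcal L+g'(\phi):X\to Y$. We claim that
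\begin{equation}\label{eq:lin}
\mathcal Ay\le0\ \text{ and }\ y(\pm\infty)\ge0\quad\Longrightarrow\quad y\in\mathbb Rp .
\end{equation}
Indeed, choose $t\in\mathbb R$ such that $y+tp$ has minimum zero on the compact interval where $g'(\phi)\ge0$. At a negative minimum outside this interval, (M1) would give $\mathcal A(y+tp)>0$. Hence $y+tp\ge0$, and $y+tp\equiv0$ by (M2).

Next, we write
\begin{equation}\label{eq:apm}
g'(\phi)=a_+-a_-,\qquad a_-=\max(-g'(\phi),a_0),
\end{equation}
with $a_0=\frac12\min_\pm|g'(\phi^\pm)|$. Then $a_+\ge0$ has compact support. By (M1) and the limits at infinity, $(a_--\mathcal L)y\ge0$ implies $y\ge0$, and $a_0\|y\|_\infty\le\|(a_--\mathcal L)y\|_\infty$. Interpolation then bounds $y$ in $X$. Estimates of the same form hold uniformly along the linear homotopy to $1-\partial_x^2$. By the method of continuity, $a_--\mathcal L$ is invertible, and its inverse is positive. As multiplication by $a_+$ is compact from $X$ to $Y$, $\mathcal A$ is Fredholm of index zero.

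The map $(\phi,c)\mapsto(\mathcal L\phi+g(\phi)+\mu,\ \phi(0))$ from $X\times\mathbb R$ to $Y\times\mathbb R$ is analytic, also in the parameters, because $J\in L_1$ is analytic in $v$. Its derivative $(y,\beta)\mapsto(\mathcal Ay-\beta p,\ y(0))$ has index zero. An element of the kernel has $y(\pm\infty)=0$, and we may assume $\beta\le0$. Then Eq.~\eqref{eq:lin} and $y(0)=0$ give $y=0$ and $\beta=0$. The implicit function theorem thus continues every solution analytically in $(v,\mu,\alpha_0)$. The continued solutions satisfy Eq.~\eqref{eq:bc}, as their limits are zeros of $g+\mu$ close to $\phi^\pm$.

Differentiation gives $\mathcal A\,\partial_\mu\phi=p\,\partial_\mu C-1$, where $\partial_\mu\phi$ has positive limits. If $\partial_\mu C\le0$, this contradicts Eq.~\eqref{eq:lin}. Hence $\partial_\mu C>0$.

\subsection{Existence}

Fix $v$ and $\mu$. The set of $\alpha_0\ge0$ for which a solution exists is open. It contains $\alpha_0=0$, where the solution is the classical $\tanh$ front. To see that it is closed, take a convergent sequence of activities. The values of $c$ are bounded by Eq.~\eqref{eq:cbound} and its mirror image, so we may assume that they converge. The profiles are bounded in $C^3$.

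We centre the profiles once at a level in $(\phi^0,\phi^+)$ and once at a level in $(\phi^-,\phi^0)$. Along a subsequence, we obtain two monotonic limit solutions that connect zeros of $g+\mu$. If neither satisfies Eq.~\eqref{eq:bc}, the first connects $\phi^+$ to $\phi^0$ and the second connects $\phi^0$ to $\phi^-$. Equation~\eqref{eq:mass} then gives both $c>0$ and $c<0$, a contradiction. Thus a solution exists for all $\alpha_0$.

\section{Instability of branches of negative slope}\label{app:eig}

Here we prove Result 1(d). We linearise Eqs.~\eqref{eq:model} in the co-moving frame and consider perturbations with real growth rate $\lambda>0$. Eliminating the polarisation as in Eq.~\eqref{eq:P} gives
\begin{equation}\label{eq:evp}
\mathcal T_\lambda y:=\left(\mathcal L_\lambda+g'(\phi)-\lambda\right)y=0 ,
\end{equation}
where $\mathcal L_\lambda$ is $\mathcal L$ with $c=v$ and with $D_r$ replaced by $D_r+\lambda$.

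Let $\dot\phi\in X$ be the derivative of the profile with respect to $v$ along the branch. Since $\partial_vG=G*G'$, we have
\[
\mathcal A\dot\phi=p+\alpha_0^2\,G*G*p''-M'(v).
\]
Moreover, $\partial G/\partial D_r=-G*G$. For $\psi=p+\lambda\dot\phi$, these relations give, uniformly in $x$,
\[
\mathcal T_\lambda\psi=-\lambda M'(v)+O(\lambda^2).
\]
If $M'(v)<0$, we can therefore fix a small $\lambda_0>0$ at which $\mathcal T_{\lambda_0}\psi>0$ and $\psi_+=\max(\psi,0)\not\equiv0$.

Using the splitting \eqref{eq:apm}, we define on $Y$ the positive operator
\[
\mathcal K_\lambda=(\lambda+a_--\mathcal L_\lambda)^{-1}a_+ .
\]
It is compact, because the image of the unit ball is bounded in $X$ and dominated by the function $\mathcal K_\lambda1$, which vanishes at infinity. It depends continuously on $\lambda$ in norm, and hence so does its spectral radius $\varrho(\lambda)$.

The inequality $\mathcal T_{\lambda_0}\psi>0$ implies $\psi_+\le\mathcal K_{\lambda_0}\psi_+$, so that $\varrho(\lambda_0)\ge1$. On the other hand, $\varrho(\lambda)\le\|a_+\|_\infty/\lambda\to0$ for $\lambda\to\infty$. Thus $\varrho(\lambda)=1$ at some $\lambda\ge\lambda_0$. By the Krein-Rutman theorem \cite{Deim}, a nonzero spectral radius of a compact positive operator on $Y$ is an eigenvalue. The eigenfunction solves Eq.~\eqref{eq:evp} and vanishes at infinity.

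\section{The limit of large activity}\label{app:large}

Here we prove Lemma 2. We pass to subsequences without changing notation. Let $\phi_n$ be the profiles and $b_n$ the values of $b$. We set $L_n=1+|b_n|$, or $L_n=1$ if $b_n$ is bounded. Then $(1+D_T)/L_n^2\to d$ and $b_n/L_n\to\beta$, with $(d,\beta)\ne(0,0)$.

For a level $\eta\in(\phi^-,\phi^+)$, define $x_n(\eta)$ by $\phi_n(x_n(\eta))=\eta$. By Helly's theorem, the monotonic functions $\phi_n$ and $E_-\phi_n$, evaluated at $x_n(\eta)+L_n\xi$, converge pointwise to functions $\Phi(\xi)$ and $\Psi(\xi)$. These satisfy $\phi^-\le\Psi\le\Phi$ and $\Phi(0)=\eta$. Equation~\eqref{eq:split} converges in the sense of distributions to
\begin{equation}\label{eq:limit}
d\,\Phi''+\beta\Phi'+H(\Phi)+D_r(\Psi-\phi^-)=0 .
\end{equation}
In particular, $\Phi$ is locally Lipschitz. At its limits $\Phi_L$ and $\Phi_R$, the last two terms add up to zero. If $L_n=o(\alpha_0)$, then $\Psi$ is constant, since $(E_-\phi_n)'=k_-(E_-\phi_n-\phi_n)=O(1/\alpha_0)$.

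\emph{The leading edge.} Assume $L_n=o(\alpha_0)$ and take $\eta\in(\phi^-,\phi^0)$. On the right we have
\[
g(\Phi_R)+\mu=D_r(\Phi_R-\Psi)\ge0,\qquad\Phi_R\le\eta .
\]
As $g+\mu<0$ on $(\phi^-,\phi^0)$, this forces $\Phi_R=\Psi=\phi^-$. Hence $\Phi_L\ge\eta$ is a zero of $H$ above $\phi^-$. For $\sigma^2<0$ no such zero exists, which proves the second statement of the lemma.

\emph{Boundedness of $b_n$.} From now on let $\sigma^2>0$. Equation~\eqref{eq:cbound} with $\kappa=1$ gives
\[
b_n<2+\alpha_0^2\left(\frac1{D_r+v-D_T}-\frac1\Delta\right)\to2+D_T-D_r .
\]
If $b_n\to-\infty$, then $d=0$ and $\beta=-1$. For a level in $(\phi_l,\phi_h)$, Eq.~\eqref{eq:limit} then yields $\Phi'\ge H(\Phi)>0$ near $\xi=0$, in contradiction to monotonicity. Thus $b_n$ is bounded, and we may assume $b_n\to b$.

\emph{Selection of the upper state.} The leading edge $\Phi$ now solves Eq.~\eqref{eq:layer}, with $\Phi_R=\phi^-$ and $\Phi_L\in\{\phi_l,\phi_h\}$. Suppose that $\Phi_L=\phi_l$. Since $H<0$ on $(\phi^-,\phi_l)$, integrating Eq.~\eqref{eq:layer} gives $b<0$.

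Take a second level $\tilde\eta\in(\phi_l,\phi_h)$, with limits $\tilde\Phi$ and $\tilde\Psi$. As $\Phi$ stays below $\tilde\eta$, we have $x_n(\tilde\eta)-x_n(\eta)\to-\infty$. Monotonicity then gives $\tilde\Phi\ge\phi_l$. Both terms in
\[
H(\tilde\Phi_R)+D_r(\tilde\Psi-\phi^-)=0
\]
are therefore nonnegative, so that $\tilde\Phi_R=\phi_l$ and $\tilde\Psi=\phi^-$. Hence $\tilde\Phi$ solves Eq.~\eqref{eq:layer} and connects $\phi_h$ to $\phi_l$. Between these values $H>0$, and integration gives $b>0$, a contradiction.

We conclude that $\Phi_L=\phi_h$, and so $b=2s_*$. As every subsequence has a further subsequence with this limit, $b_n\to2s_*$.

\begin{thebibliography}{99}

\bibitem{AlCa} S. M. Allen and J. W. Cahn, Acta Metall. \textbf{27}, 1085 (1979).

\bibitem{FiMc} P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. \textbf{65}, 335 (1977).

\bibitem{RiTe} J. Rinzel and D. Terman, SIAM J. Appl. Math. \textbf{42}, 1111 (1982).

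\bibitem{IMN} H. Ikeda, M. Mimura, and Y. Nishiura, Nonlinear Anal. \textbf{13}, 507 (1989).

\bibitem{HaMe} A. Hagberg and E. Meron, Nonlinearity \textbf{7}, 805 (1994).

\bibitem{CHIR} M. Chirilus-Bruckner, P. van Heijster, H. Ikeda, and J. D. M. Rademacher, ``Unfolding symmetric Bogdanov-Takens bifurcations for front dynamics in a reaction-diffusion system,'' arXiv:1901.06057.

\bibitem{SGT} F. Stegemerten, S. Gurevich, and U. Thiele, ``Bifurcations of front motion in passive and active Allen-Cahn-type equations,'' arXiv:2002.00777.

\bibitem{MeLo} A. M. Menzel and H. L\"owen, Phys. Rev. Lett. \textbf{110}, 055702 (2013).

\bibitem{OGT} L. Ophaus, S. V. Gurevich, and U. Thiele, Phys. Rev. E \textbf{98}, 022608 (2018).

\bibitem{LMPS} C. Lattanzio, C. Mascia, R. G. Plaza, and C. Simeoni, ``Analytical and numerical investigation of traveling waves for the Allen-Cahn model with relaxation,'' arXiv:1410.1659.

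\bibitem{BCN} E. Bouin, V. Calvez, and G. Nadin, ``Hyperbolic traveling waves driven by growth,'' arXiv:1110.3242.

\bibitem{ErMc} G. B. Ermentrout and J. B. McLeod, Proc. R. Soc. Edinburgh A \textbf{123}, 461 (1993).

\bibitem{BFRW} P. W. Bates, P. C. Fife, X. Ren, and X. Wang, Arch. Ration. Mech. Anal. \textbf{138}, 105 (1997).

\bibitem{Chen} X. Chen, Adv. Differ. Equations \textbf{2}, 125 (1997).

\bibitem{BeNi} H. Berestycki and L. Nirenberg, Bol. Soc. Bras. Mat. \textbf{22}, 1 (1991).

\bibitem{MaWu} S. Ma and J. Wu, J. Dyn. Differ. Equations \textbf{19}, 391 (2007).

\bibitem{Deim} K. Deimling, \emph{Nonlinear Functional Analysis} (Springer, Berlin, 1985), Sec.~19.

\end{thebibliography}

\end{document}
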